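\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\md}[1]{\ (\mathrm{mod}\ #1)}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}
\title[The twelfth moment to smooth moduli]{On the twelfth moment of Dirichlet $L$-functions to smooth moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the twelfth moment of $L(\frac12,\chi)$, taken over the primitive characters to a sufficiently smooth squarefree modulus $q$, is $O(q^{2-\delta})$ for an absolute constant $\delta>0$. This saves a power of $q$ over Nunes's analogue of Heath-Brown's bound, for a set of moduli of positive density. We also lower the exponents $5/4$ and $3/2$ for the sixth and eighth moments by explicit amounts. The main new ingredient is an estimate for bilinear forms in hypergeometric sums over sparse sets of characters.
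\end{abstract}
\maketitle

\section{Introduction}

For $k>0$, write
\begin{equation*}
\cM_k(q)=\sideset{}{^*}\sum_{\chi\md{q}}|L(\tfrac12,\chi)|^{k},
\end{equation*}
the sum being restricted to primitive characters. The Lindel\"of hypothesis predicts that $\cM_k(q)\ll q^{1+\epsilon}$ for every $k$. This is known when $k\leq4$. In particular
\begin{equation}\label{fourth}
\cM_4(q)\ll q^{1+\epsilon},
\end{equation}
and here the work of Heath-Brown \cite{HB3} and Soundararajan \cite{S} gives an asymptotic formula. Our subject is the size of $\cM_k(q)$ for $4<k\leq12$.

For the Riemann zeta-function, Heath-Brown \cite{HB1} showed in 1978 that
\begin{equation}\label{hb}
\int_0^T|\zeta(\tfrac12+it)|^{12}dt\ll T^{2+\epsilon}.
\end{equation}
Call $q$ \emph{$y$-smooth} if none of its prime factors exceeds $y$. Nunes \cite{N} proved the analogue
\begin{equation}\label{nunes}
\cM_{12}(q)\ll q^{2+\epsilon}
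\end{equation}
for squarefree $q^\eta$-smooth $q$, with $\eta$ small in terms of $\epsilon$. Mili\'cevi\'c and White \cite{MW} obtained the same bound for powers of a fixed odd prime. By H\"older's inequality, \eqref{fourth} and \eqref{nunes} give
\begin{equation}\label{interp}
\cM_6(q)\ll q^{5/4+\epsilon}\qquad\textrm{and}\qquad\cM_8(q)\ll q^{3/2+\epsilon}.
\end{equation}
None of these exponents can be reduced without ruling out that about $q^{1/2}$ characters have $|L(\frac12,\chi)|$ of size about $q^{1/8}$.

Recently, de Faveri and Pandey \cite{dFP} overcame the corresponding obstacle for the zeta-function. They saved $1/60$ in the exponent of the sixth moment, and a little more than $1/1000$ in \eqref{hb}. Miao and Zhang \cite{MZ} then treated prime power moduli in the depth aspect, with savings of $3/332$ and $51/261961$. In both of these settings the relevant exponential sums and integrals can be evaluated by real or $p$-adic stationary phase. There is no such evaluation to a squarefree modulus, and as far as we know \eqref{nunes} and \eqref{interp} have remained the best bounds in that case.

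In this paper we obtain a power saving for smooth squarefree moduli.

\begin{theo}
There is an absolute constant $\delta>0$ such that, for all squarefree $q^{\delta}$-smooth $q$,
\begin{equation*}
\cM_{12}(q)\ll q^{2-\delta}.
\end{equation*}
\end{theo}

\textbf{Remark 1}.\quad These moduli, unlike the prime powers, have positive density in the integers. By H\"older's inequality, Theorem 1 improves the exponent $1+(k-4)/8$ for $\cM_k(q)$ whenever $4<k\leq12$.\\

\textbf{Remark 2}.\quad The constant $\delta$ is effective, but our proof gives an extremely small value, because of the repeated differencing in Section 6. That step is not needed for the lower moments.

\begin{theo}
For every $\epsilon>0$ there is $\eta>0$ such that, for squarefree $q^\eta$-smooth $q$ and $4\leq k\leq8$,
\begin{equation*}
\cM_k(q)\ll_\epsilon q^{1+\frac{153}{1244}(k-4)+\epsilon}.
\end{equation*}
In particular $\cM_6(q)\ll_\epsilon q^{\frac54-\frac5{1244}+\epsilon}$ and $\cM_8(q)\ll_\epsilon q^{\frac32-\frac5{622}+\epsilon}$.
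\end{theo}

In Section 2 we deduce these theorems from two large value estimates. Let $\cN(V)$ be the number of primitive $\chi\md{q}$ with $|L(\frac12,\chi)|\geq V$. The first estimate, proved in Section 5, deals with the critical range around $V=q^{1/8}$.

\begin{theo}
For every $\epsilon>0$ there is $\eta>0$ such that, for squarefree $q^\eta$-smooth $q$ and $V\geq1$,
\begin{equation*}
\cN(V)\ll_\epsilon q^{\frac{436}{283}+\epsilon}V^{-\frac{2376}{283}}.
\end{equation*}
In particular $\cN(q^{1/8})\ll_\epsilon q^{\frac12-\frac5{566}+\epsilon}$.
\end{theo}

This improves on both $qV^{-4}$ and $q^2V^{-12}$ when $V$ lies between $q^{153/1244}$ and $q^{13/102}$. The second estimate, proved in the last section, covers the larger values.

\begin{theo}
There is an absolute constant $\kappa>0$ with the following property. For every $\epsilon>0$ there is $\eta>0$ such that, for squarefree $q^\eta$-smooth $q$ and $V\geq q^{0.127}$,
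\begin{equation*}
\cN(V)\ll_\epsilon q^{2-\kappa+\epsilon}V^{-12}.
\end{equation*}
\end{theo}

We start, as in \cite{HB1} and \cite{N}, from a short second moment and Cauchy's inequality (Section 3). This leads to a bilinear form whose kernel is a hypergeometric sum depending on two characters, each running over the set of large values. When that set has $q^{1/2}$ elements, orthogonality recovers only the known bound. To go further we factor the modulus, fix the component of one character modulo the first factor, and take a fourth moment over all characters modulo the second. The complete sums that arise are estimated in Section 4, using results of Deligne \cite{D} and Katz \cite{K}. The two factors can also exchange roles. Since large values seldom cluster in small cosets, one of the two choices always saves a power of $q$.

The use of H\"older's inequality and complete sums to treat arbitrary sets is familiar from Karatsuba's work \cite{Kar}, and Xi \cite{X} applied it to Jacobi sums over arbitrary sets of characters of a finite field. For Theorem 4 we use the $q$-analogue of van der Corput's method \cite{HB2,GR,I}, which takes the place of the exponent pairs in \cite{HB1}. We use no results from \cite{dFP} or \cite{MZ}.

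\section{Proofs of Theorems 1 and 2}

The following conventions hold for the rest of the paper. The number $0<\eta<1/2000$ is sufficiently small, and $q$ is squarefree, $q^\eta$-smooth and large in terms of $\eta$. We take $q$ odd, since otherwise there are no primitive characters. We write $A\lesssim B$ if $|A|\leq q^{C\eta}B$ for an absolute constant $C$. Thus $\log q$, the divisor function $\tau(q)$ and $O(1)^{\omega(q)}$ are all $\lesssim1$. It suffices to prove Theorems 2, 3 and 4 with $\lesssim$ in place of $\ll_\epsilon q^\epsilon$.

Two simple facts about a divisor $Q$ of $q$ will be used without comment. If $1\leq y\leq Q$, then $Q$ has a divisor in $[yq^{-\eta},y]$. Also $\sum_{1\leq n\leq y}(n,Q)\leq\tau(Q)y$ for all $y>0$.

Assume Theorems 3 and 4. A dyadic decomposition gives
\begin{equation*}
\cM_k(q)\lesssim q+\sup_{V\geq1}V^k\cN(V)\qquad(4\leq k\leq12).
\end{equation*}
By \eqref{fourth} and Theorem 3,
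\begin{equation*}
\cN(V)\lesssim\min\big(qV^{-4},\ q^{436/283}V^{-2376/283}\big),
\end{equation*}
and the two expressions agree at $V=q^{153/1244}$. Since $2376/283>8$, for $4\leq k\leq8$ the product of $V^k$ with this minimum is largest at that point. This proves Theorem 2.

For $k=12$ and $V\leq q^{0.127}$, Theorem 3 gives
\begin{equation*}
V^{12}\cN(V)\lesssim q^{436/283}V^{1020/283}\leq q^{2-1/1000}.
\end{equation*}
For larger $V$, Theorem 4 gives $V^{12}\cN(V)\lesssim q^{2-\kappa}$. Theorem 1 follows on fixing a sufficiently small $\eta$.

\section{Second moments over cosets}

Irving \cite[Theorem 1.2]{I} proved that $L(\frac12,\chi)\lesssim q^{27/164}$ for all primitive $\chi\md{q}$. Hence
\begin{equation}\label{irving}
\cN(V)=0\qquad\textrm{for }V>q^{0.165}.
\end{equation}
By the approximate functional equation \cite[Theorem 5.3 and Proposition 5.4]{IK} and a smooth partition of unity, we have $L(\frac12,\chi)\ll1+\sum_D|D(\chi)|$. Here $D$ runs over $O(\log q)$ sums of the form
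\begin{equation*}
D(\chi)=\frac1{\sqrt N}\sum_n\chi(n)w\Big(\frac nN\Big),\qquad\tfrac12\leq N\leq q^{1/2+\eta},
\end{equation*}
where $w$ is real, independent of $\chi$ and supported on $[1,2]$, with $|w|\leq1$ and $w^{(j)}\ll_j1$. Let $\cE(V)$ be the set of primitive $\chi\md{q}$ with $|D(\chi)|\geq V$. Then
\begin{equation}\label{reduce}
\cN(V)\lesssim\max_D|\cE(Vq^{-\eta})|\qquad(V\geq q^{1/9}).
\end{equation}
From now on we fix $D$, and consider $\cE(V)$ only for $q^{1/10}\leq V\leq q^{0.165}$.

If $\chi$ is a character modulo $Q$ and $m|Q|q$, we write $\chi_m$ for its component modulo $m$. An \emph{$m$-coset} is the set of characters modulo $Q$ with a prescribed component modulo $Q/m$. It has at most $m$ elements. For $\alpha$ primitive and $\beta$ arbitrary modulo $Q$, define
\begin{align*}
\cK(\alpha;n)&=\sum_{x\md{Q}}\alpha(x+1)\overline\alpha(x)e(nx/Q),\\
M(\alpha,\beta;t)&=\frac1{\sqrt Q}\sum_{x\md{Q}}\alpha(x+1)\overline\alpha(x)\overline\beta(x+t+1)\beta(x+t).
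\end{align*}
By the Chinese remainder theorem,
\begin{equation*}
\cK(\alpha;n)=\prod_{p|Q}\cK\big(\alpha_p;\overline{(Q/p)}\,n\big),\qquad M(\alpha,\beta;t)=\prod_{p|Q}M(\alpha_p,\beta_p;t).
\end{equation*}
Weil's bound therefore gives
\begin{equation}\label{weil}
|\cK(\alpha;n)|\leq2^{\omega(Q)}\sqrt Q,\qquad|M(\alpha,\beta;t)|\leq3^{\omega(Q)}(t,Q)^{1/2}.
\end{equation}

The results of this section are a version of the method of \cite{HB1} and \cite{N}. We give the proofs because we need to retain the off-diagonal terms.

\begin{lemm}
For each factorisation $q=GQ$ there is a function on the primitive characters modulo $Q$ of the form
\begin{equation*}
\Omega_G(\chi)=\frac GQ\sum_{0<|n|\leq q^{1+\eta}/G^2}c_G(n)\cK(\chi;Gn),\qquad c_G(n)\ll\tau(|n|),
\end{equation*}
with $c_G(n)$ independent of $\chi$ and zero if $G\geq N$, such that the following holds. For every such factorisation and every primitive $\chi\md{Q}$,
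\begin{equation*}
\sum_{\psi\md{G}}|D(\psi\chi)|^2\leq3G+\sum_{r|Q}\frac{|\Omega_{Gr}(\chi_{Q/r})|}r.
\end{equation*}
\end{lemm}
\begin{proof}
By orthogonality, the left-hand side is at most
\begin{equation*}
\frac GN\sum_{b\md{G}}\bigg|\sum_{n\equiv b\md{G}}\chi(n)w\Big(\frac nN\Big)\bigg|^2.
\end{equation*}
The diagonal terms contribute at most $2G$. By Poisson summation modulo $Q$, the other terms contribute
\begin{equation}\label{offd}
\frac GQ\sum_{h\neq0}\sum_{l\in\mathbb Z}I\Big(\frac{Gh}N,\frac{lN}Q\Big)S(Gh,l),
\end{equation}
where
\begin{equation*}
I(u,v)=\int w(y+u)w(y)e(-vy)dy,\qquad S(a,l)=\sum_{x\md{Q}}\chi(x+a)\overline\chi(x)e(lx/Q).
\end{equation*}
Suppose for the moment that $Q=p$ is prime. If $p\nmid a$, then $S(a,l)=\cK(\chi;al)$. If $p|a$, then $S(a,l)$ is a Ramanujan sum, while $\cK(\chi;0)=-1$. So $S(a,l)-\cK(\chi;al)$ equals $p$ when $p|(a,l)$, and is zero otherwise. For general $Q$ it follows that
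\begin{equation*}
S(a,l)=\sum_{r|(a,l,Q)}r\,\cK(\chi_{Q/r};al/r).
\end{equation*}
Replacing $h,l$ by $rh,rl$, we find that \eqref{offd} equals $G\sum_{r|Q}T_{Gr}(\chi_{Q/r})$, where
\begin{equation*}
T_G(\chi)=\frac1Q\sum_{h\neq0}\sum_{l\in\mathbb Z}I\Big(\frac{Gh}N,\frac{lN}Q\Big)\cK(\chi;Ghl).
\end{equation*}
Now $I(u,v)=0$ for $|u|\geq1$, and $I(u,v)\ll_A(1+|v|)^{-A}$. Hence only $|h|<N/G$ occur in $T_G$. The terms with $l=0$ contribute $O(N/q)$, and those with $|l|>q^\eta Q/N$ contribute $O_\eta(1/q)$. Grouping the remaining terms by $n=hl$ gives $T_G=\Omega_G/G+O(q^{-1/3})$, with $\Omega_G$ of the stated form. The lemma follows.
\end{proof}

\begin{lemm}
Let $\mathcal A\subset\cE(V)$ be non-empty, $G|q$ and $\lambda_0\geq\max(1,6G/V^2)$. Suppose that every $G$-coset meeting $\mathcal A$ contains at least $\lambda_0$ of its elements. Then there are $\lambda\geq\lambda_0$, a divisor $r$ of $q/G$, and a set $X$ of components modulo $q/(Gr)$ of elements of $\mathcal A$, such that
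\begin{equation*}
|\mathcal A|\lesssim r\lambda|X|\qquad\textrm{and}\qquad|\Omega_{Gr}(\chi)|\geq U:=\frac{r\lambda V^2}{2\tau(q)}\quad(\chi\in X).
\end{equation*}
\end{lemm}
\begin{proof}
Consider a $G$-coset containing between $\lambda$ and $2\lambda$ elements of $\mathcal A$, where $\lambda=2^i\lambda_0$ and $i\geq0$. By Lemma 1, the stated lower bound for $\Omega_{Gr}$ holds on it for some $r$. We choose the pair $(\lambda,r)$ that accounts for the most elements of $\mathcal A$. It remains to note that each character modulo $q/(Gr)$ arises from at most $r$ of the $G$-cosets.
\end{proof}

\begin{lemm}
Let $q=GQ$, $Q=sF$ and $Y=G/(2sq^\eta)$. Let $X$ be a set of $R\geq1$ primitive characters modulo $Q$, all with the same component modulo $s$, on which $|\Omega_G|\geq U>0$. Then there are $z_\chi$ with $|z_\chi|=1$ such that
\begin{equation*}
R^2U^2\lesssim RQ+s\sqrt F\,\bigg|\sum_{0<|j|<Y}\Big(1-\frac{|j|}Y\Big)\sum_{\chi,\chi'\in X}z_\chi\overline{z_{\chi'}}M(\chi_F,\chi'_F;s\overline Gj)\bigg|,
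\end{equation*}
where $\overline G$ is the inverse of $G$ modulo $F$.
\end{lemm}
\begin{proof}
Choose $z_\chi$ so that $z_\chi\Omega_G(\chi)=|\Omega_G(\chi)|$. Put $K=q^{1+\eta}/G^2$ and
\begin{equation*}
\Psi(x)=\sum_{\chi\in X}z_\chi\chi_F(x+1)\overline{\chi_F}(x).
\end{equation*}
The factor of $\cK(\chi;Gn)$ belonging to the modulus $s$ is the same for all $\chi\in X$, and is $\lesssim\sqrt s$. The function $\Phi(y)=(\sin(\pi y/2)/y)^2$ is at least $1$ on $[-1,1]$. So Cauchy's inequality gives
\begin{equation*}
R^2U^2\lesssim\frac{G^2sK}{Q^2}\sum_{n\in\mathbb Z}\Phi\Big(\frac nK\Big)\bigg|\sum_{x\md{F}}\Psi(x)e\Big(\frac{G\overline snx}F\Big)\bigg|^2.
\end{equation*}
The Fourier transform of $\Phi$ is $\frac{\pi^2}2\max(0,1-2|y|)$, and $F/(2K)=Y$. By Poisson summation, the sum over $n$ is
\begin{equation*}
\frac{\pi^2K}2\sum_{|j|<Y}\Big(1-\frac{|j|}Y\Big)\sum_{x\md{F}}\Psi(x)\overline{\Psi(x+s\overline Gj)}.
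\end{equation*}
The map $x\mapsto1+\overline x$ is injective on the units, so $\sum_x|\Psi(x)|^2\leq RF$ by orthogonality. This deals with $j=0$. Expanding the other terms and using $GK/Q=q^\eta$ completes the proof.
\end{proof}

\begin{lemm}
Let $q=GQ$ and $U>0$. The number of primitive $\chi\md{Q}$ with $|\Omega_G(\chi)|\geq U$ is $\lesssim QU^{-2}+q^2U^{-6}$.
\end{lemm}
\begin{proof}
We may assume that $G<N\lesssim q^{1/2}$. Inserting \eqref{weil} into Lemma 3 gives $R^2U^2\lesssim RQ+R^2G\sqrt F$. Hence $R\lesssim Q/U^2$, provided that
\begin{equation*}
F\leq y:=U^4G^{-2}q^{-C\eta}
\end{equation*}
for a large absolute constant $C$. If $y\geq Q$, take $F=Q$. If $1\leq y<Q$, take $F\in[yq^{-\eta},y]$ and sum over the components modulo $s$. There are at most $s\lesssim QG^2/U^4$ of these, so the total is $\lesssim q^2/U^6$. Finally, if $y<1$, then $Q\lesssim q^2/G^3\lesssim q^2/U^6$ and the trivial bound suffices.
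\end{proof}

\begin{prop}
We have $|\cE(V)|\lesssim q^2V^{-12}$. Moreover, for each $\mu\geq1$ there is a subset $\cE'$ of $\cE(V)$ with
\begin{equation*}
|\cE(V)\setminus\cE'|\lesssim\frac q{V^6}+\frac{q^2}{\mu^5V^{12}},
\end{equation*}
such that for every $m|q$, each $m$-coset contains at most $\max(\mu,6m/V^2)$ elements of $\cE'$.
\end{prop}
\begin{proof}
Fix $m|q$. If $m\geq V^2/6$, let $G=m$. Otherwise choose $G$ with $m|G|q$ and $V^2q^{-\eta}/6\leq G\leq V^2/6$. In either case $\lambda_0=\max(\mu,6m/V^2)$ is at least $6G/V^2$. Let $\mathcal A_m$ consist of those elements of $\cE(V)$ whose $G$-coset contains at least $\lambda_0$ elements of $\cE(V)$. If it is non-empty, then Lemmas 2 and 4 give
\begin{equation}\label{basic}
|\mathcal A_m|\lesssim r\lambda\Big(\frac q{GrU^2}+\frac{q^2}{U^6}\Big)\lesssim\frac q{GV^4}+\frac{q^2}{(r\lambda)^5V^{12}}.
\end{equation}
This is $\lesssim qV^{-6}+q^2\mu^{-5}V^{-12}$. Removing all the sets $\mathcal A_m$ from $\cE(V)$ leaves a suitable $\cE'$. The first assertion is the case $m=\mu=1$, because then $\mathcal A_1=\cE(V)$, and $V\leq q^{1/6}$.
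\end{proof}

\section{Complete character sums}

In this section $p$ is an odd prime and all characters are modulo $p$. We use Deligne's theorem \cite{D} in the following form (cf. \cite[Proposition 1.1]{FKM}). Let a sheaf be lisse and pure of weight $0$ on an open subset of the affine line over $\Fp$, and suppose that it has no geometrically trivial quotient. Then the sum of its trace function is $O(\sqrt p)$, with a constant depending only on the rank, the number of omitted points and the Swan conductors. Below, all of these are bounded independently of $p$ and of the characters.

For non-trivial $\alpha,\beta$ and $\xi\neq0,1$, put
\begin{equation*}
H(\alpha,\beta;\xi)=\sum_{u\in\Fp}\alpha(u)\beta(u-\xi)\overline\beta(u-1).
\end{equation*}
If $a,b,c,d\in\Fp$ are distinct, the substitution $u=\frac{x-a}{x-b}\cdot\frac{d-b}{d-a}$ gives
\begin{multline}\label{four}
\sum_{x\neq b,d}\alpha\Big(\frac{x-a}{x-b}\Big)\beta\Big(\frac{x-c}{x-d}\Big)\\
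=\alpha\Big(\frac{d-a}{d-b}\Big)\beta\Big(\frac{b-c}{b-d}\Big)H\Big(\alpha,\beta;\frac{(c-a)(d-b)}{(c-b)(d-a)}\Big)-1.
\end{multline}
The last term accounts for $x=\infty$. We need the following case of Katz's theory of hypergeometric sheaves.

\begin{lemm}
For non-trivial $\alpha$ and $\beta$, the function $p^{-1/2}H(\alpha,\beta;\xi)$ is the trace function of a lisse sheaf $\mathcal H(\alpha,\beta)$ on $\mathbb A^1\setminus\{0,1\}$, which has rank $2$, is pure of weight $0$ and is everywhere tame. The identity component of its geometric monodromy group is $\mathrm{SL}_2$. The ratio of the two characters in its local monodromy is $(\alpha\beta)^{\pm1}$ at $0$, and $(\alpha/\beta)^{\pm1}$ at $\infty$.
\end{lemm}
\begin{proof}
Consider the hypergeometric sum with characters $(\alpha\beta,1;\alpha,\beta)$,
\begin{equation*}
\sum_{\substack{x_1,x_2,y_1,y_2\in\Fp^\times\\x_1x_2=\xi y_1y_2}}(\alpha\beta)(x_1)\overline\alpha(y_1)\overline\beta(y_2)e\Big(\frac{x_1+x_2-y_1-y_2}p\Big).
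\end{equation*}
Putting $x_1=uy_1$ and $x_2=\xi y_2/u$, and evaluating the two Gauss sums, we see that it equals $pH(\alpha,\beta;\xi)$. The lists $(\alpha\beta,1)$ and $(\alpha,\beta)$ are disjoint. By \cite[Theorem 8.4.2]{K}, this sum is therefore, up to sign, the trace function of a geometrically irreducible tame sheaf of rank $2$ and weight $3$, lisse outside $\{0,1,\infty\}$. The two lists give the characters of its local monodromy at $0$ and at $\infty$. At $1$ the local monodromy is a pseudoreflection, which is unipotent because the two lists have the same product.

An irreducible algebraic subgroup of $\mathrm{GL}_2$ with a non-trivial unipotent element contains $\mathrm{SL}_2$. The determinant is tame with local monodromies of finite order, so it has finite order geometrically. A constant twist now gives the lemma.
\end{proof}

The identity component remains $\mathrm{SL}_2$ after pulling back by a non-constant rational function and twisting by Kummer sheaves. In particular, every sheaf obtained in this way is geometrically irreducible.

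Write $\alpha\sim\alpha'$ if $\alpha^4=(\alpha')^{\pm4}$. This is an equivalence relation whose classes have at most $8$ elements. We call $(\alpha_1,\alpha_2,\alpha_3,\alpha_4)$ \emph{paired} if its entries can be divided into two pairs of equivalent characters.

\begin{lemm}
Let $t\neq0,\pm1$, and let $(\alpha_1,\alpha_2,\alpha_3,\alpha_4)$ be a quadruple of non-trivial characters which is not paired. Then
\begin{equation*}
\sum_{\beta\md{p}}M(\alpha_1,\beta;t)\overline{M(\alpha_2,\beta;t)}M(\alpha_3,\beta;t)\overline{M(\alpha_4,\beta;t)}\ll\sqrt p.
\end{equation*}
\end{lemm}
\begin{proof}
Let $a=(t-1)/t$ and $b=t/(t+1)$, which are distinct and non-zero, and let $g_\alpha(y)=\alpha(y-a)\overline\alpha(y-b)$. The substitution $y=(x+t)/(x+t+1)$ gives
\begin{equation*}
\sqrt p\,M(\alpha,\beta;t)=\alpha(b)\sum_{y\neq0}g_\alpha(y)\beta(y)-1.
\end{equation*}
By \eqref{weil}, omitting the term $-1$ changes the sum in the lemma by $O(\sqrt p)$. By orthogonality it is thus enough to show that
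\begin{equation}\label{corr}
\sum_{z\neq0}C_{13}(z)\overline{C_{24}(z)}\ll p^{3/2},\qquad\textrm{where}\quad C_{ij}(z)=\sum_{y\neq0}g_{\alpha_i}(y)g_{\alpha_j}(z/y).
\end{equation}
Apart from the factor $\alpha_j(a/b)$ and an error $O(1)$, the sum $C_{ij}(z)$ is the left-hand side of \eqref{four} for the characters $\alpha_i,\alpha_j$, with $c=z/a$ and $d=z/b$.

First let $z\in\{a^2,ab,b^2\}$. Weil's bound gives $C_{ij}(z)\ll\sqrt p$, except when $z=ab$ and $\alpha_i=\alpha_j$, or when $z=a^2=b^2$ and $\alpha_i=\overline{\alpha_j}$. In both exceptions $\alpha_i\sim\alpha_j$. As the quadruple is not paired, one of $C_{13}(z)$ and $C_{24}(z)$ is $O(\sqrt p)$, and the other is at most $p$. These values of $z$ are therefore acceptable in \eqref{corr}.

For the remaining $z$, formula \eqref{four} shows that $C_{ij}(z)=\sqrt p\,T_{ij}(z)+O(1)$. Here $T_{ij}$ is, up to a constant of modulus $1$, the trace function of a sheaf $\mathcal G_{ij}$, namely a Kummer twist of the pull-back of $\mathcal H(\alpha_i,\alpha_j)$ by
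\begin{equation*}
\xi(z)=\frac{(z-a^2)(z-b^2)}{(z-ab)^2}.
\end{equation*}
Both $\mathcal G_{13}$ and $\mathcal G_{24}$ are geometrically irreducible. So \eqref{corr} follows from Deligne's theorem unless they are geometrically isomorphic.

Suppose that they are. The function $\xi$ has a double pole at $ab$, and a zero of order $1$ or $2$ at $a^2$. The ratio of the two local characters at a point is unaffected by a twist of rank one. Comparing these ratios at $ab$ and at $a^2$, we obtain from Lemma 5
\begin{equation*}
(\alpha_1/\alpha_3)^2=(\alpha_2/\alpha_4)^{\pm2},\qquad(\alpha_1\alpha_3)^2=(\alpha_2\alpha_4)^{\pm2}.
\end{equation*}
If the two signs agree, then $\alpha_1\sim\alpha_2$ and $\alpha_3\sim\alpha_4$. If they differ, then $\alpha_1\sim\alpha_4$ and $\alpha_3\sim\alpha_2$. Either conclusion contradicts the hypothesis.
\end{proof}

For a function $f$, let
\begin{equation*}
f(t;h_1,\ldots,h_k)=\prod_{I\subset\{1,\ldots,k\}}\mathcal C^{|I|}f\Big(t+\sum_{i\in I}h_i\Big),
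\end{equation*}
where $\mathcal C$ is complex conjugation. The proof of the next lemma follows the pattern of \cite{FKM} and \cite[Section 4]{I}.

\begin{lemm}
Let $\alpha,\beta$ be non-trivial. Put $f(t)=M(\alpha,\beta;t)$ for $t\neq0$, and $f(0)=0$. If $h_1,\ldots,h_k\in\Fp^\times$ and $y\in\Fp$, then
\begin{equation*}
\sum_{t\in\Fp}f(t;h_1,\ldots,h_k)e(yt/p)\ll_k\sqrt p.
\end{equation*}
\end{lemm}
\begin{proof}
Since $|f|\leq3$, we may assume that $p>3$ and omit $O_k(1)$ values of $t$. For $t\neq0,\pm1$, formula \eqref{four} gives
\begin{equation*}
\sqrt p\,f(t)=(\alpha\beta)\Big(\frac t{t+1}\Big)H(\alpha,\beta;1-t^{-2})-1.
\end{equation*}
So, with a total error $O_k(\sqrt p)$, we may replace $f$ by the trace function of a tame sheaf $\mathcal F$ of rank $2$ and weight $0$. This sheaf is lisse on $\mathbb A^1\setminus\{0,\pm1\}$, and its geometric monodromy group has identity component $\mathrm{SL}_2$.

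Let $\Sigma\subset\{0,\pm1\}$ be the set of finite points at which $\mathrm{End}(\mathcal F)$ is ramified. It is non-empty, because a tame lisse sheaf on $\mathbb A^1$ is geometrically constant. As $p>3$, no non-zero translation preserves $\Sigma$. Hence no translate of $\mathcal F$ is geometrically a rank one twist of a different translate. The same holds for duals, since the dual of a rank $2$ sheaf is a twist of that sheaf. By the Goursat--Kolchin--Ribet criterion (\cite[Proposition 1.8.2]{K}, \cite[Lemma 2.4]{FKM}), the geometric monodromy group of a direct sum of distinct translates has as identity component the full product of the groups $\mathrm{SL}_2$.

Among the sums $\sum_{i\in I}h_i$, some residue occurs an odd number of times. Indeed, $\prod_i(1+\zeta^{h_i})\neq0$ when $\zeta$ is a primitive $p$-th root of unity in $\overline{\mathbb F}_2$. The element $-1$ of the corresponding factor $\mathrm{SL}_2$ acts as $-1$ on the tensor product attached to $f(t;h_1,\ldots,h_k)$. But $\mathrm{SL}_2$ acts trivially on any one-dimensional quotient. So this tensor product has no geometric quotient of rank one, and Deligne's theorem applies to its twist by the additive character.
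\end{proof}

\section{Proof of Theorem 3}

Let $\mu,W\geq1$ and $Q|q$. We call a set of primitive characters modulo $Q$ \emph{$(\mu,W)$-spaced} if, for every $m|Q$, each $m$-coset contains at most $\max(\mu,m/W)$ of its elements. We begin with a fourth moment estimate for such sets.

\begin{lemm}
Let $d|q$, and let $\mathcal B$ be a $(\mu,W)$-spaced set of at most $2a$ characters modulo $d$. For $|z_\alpha|\leq1$ and any integer $t$,
\begin{equation*}
\sum_{\beta\md{d}}\bigg|\sum_{\alpha\in\mathcal B}z_\alpha M(\alpha,\beta;t)\bigg|^4\lesssim(t,d)^{3/2}(t^2-1,d)^{1/2}da^2\Big(\mu^{3/2}+\frac{a^{3/2}}{W^{1/2}}\Big).
\end{equation*}
\end{lemm}
\begin{proof}
We expand the fourth power. For each quadruple in $\mathcal B^4$, the sum over $\beta$ is a product over $p|d$ of sums of the shape considered in Lemma 6. If $p\nmid t$, the local sum is $O(p)$ by \eqref{weil}. If $p|t$, it is $O(p^2)$ by H\"older's inequality, because $\sqrt p\,M(\alpha,\beta;0)$ equals $p-2$ for $\beta=\alpha$ and $-1$ otherwise. Using Lemma 6 at every prime where it applies, we see that the fourth moment is
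\begin{equation}\label{m4}
\lesssim(t,d)^{3/2}(t^2-1,d)^{1/2}\sum_{gm=d}\frac d{\sqrt m}P(g),
\end{equation}
where $P(g)$ counts the quadruples which are paired at every $p|g$.

Fix $g$ and $m$, and let $\nu$ be the largest number of elements of $\mathcal B$ in an $m$-coset. There are three possible pairings at each prime. We fix one of the $3^{\omega(g)}$ factorisations $g=g_1g_2g_3$, and count the quadruples with the pairing $(12)(34)$ at the primes dividing $g_1$, $(14)(23)$ at those dividing $g_2$, and $(13)(24)$ at those dividing $g_3$.

Let $x_i$ and $y_i$ denote choices of an equivalence class at each prime dividing $g_i$. Let $n(x_1,x_2,x_3)$ be the number of elements of $\mathcal B$ in the classes specified, and put
\begin{equation*}
A(x_2,x_3,y_2,y_3)=\sum_{x_1}n(x_1,x_2,x_3)n(x_1,y_2,y_3).
\end{equation*}
The number of quadruples in question is
\begin{equation*}
\sum_{x_2,x_3,y_2,y_3}A(x_2,x_3,y_2,y_3)A(y_2,x_3,x_2,y_3)\leq\sum A^2\leq\Big(\sum n^2\Big)^2,
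\end{equation*}
by two applications of Cauchy's inequality. Since $\sum n\leq2a$ and $n\leq8^{\omega(g)}\nu$, we get $P(g)\lesssim a^2\nu^2$.

If $\nu\leq\mu$, then $m\geq\nu$ gives $\nu^2/\sqrt m\leq\mu^{3/2}$. Otherwise $m\geq\nu W$, and so $\nu^2/\sqrt m\leq(2a)^{3/2}W^{-1/2}$. The lemma now follows from \eqref{m4}.
\end{proof}

The following bilinear estimate is the key step.

\begin{prop}
Let $Q|q$, and let $X$ be a $(\mu,W)$-spaced set of $R\geq\mu^2W^{5/3}$ characters modulo $Q$. Then there is $X'\subset X$ with $R\lesssim|X'|$ such that, for all $|z_\chi|\leq1$ and all integers $t$,
\begin{equation*}
\sum_{\chi,\chi'\in X'}z_\chi\overline{z_{\chi'}}M(\chi,\chi';t)\lesssim(t,Q)^{1/2}(t^2-1,Q)^{1/8}R^2\theta,
\end{equation*}
where $\theta^{12}=Q^2\mu^{1/2}R^{-3}W^{-7/3}$.
\end{prop}
\begin{proof}
Since $Q\geq R$, we can write $Q=ds$ with $\mu W^{4/3}q^{-\eta}\leq s\leq\mu W^{4/3}$. For $\chi\in X$, let $a(\chi)$ be the number of elements of $X$ with the same component as $\chi$ modulo $s$. Let $b(\chi)$ be the number with the same component modulo $d$. The spacing condition gives $b(\chi)\leq\mu W^{1/3}$. Also, at most $R/2$ elements have $a(\chi)<R/(2s)$. Hence there are $a,b\geq1$ with
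\begin{equation}\label{ab}
a\geq\frac R{4s}\geq\frac{\mu W^{1/3}}4,\qquad b\leq\mu W^{1/3},
\end{equation}
for which the set
\begin{equation*}
X'=\{\chi\in X:\ a\leq a(\chi)<2a,\ b\leq b(\chi)<2b\}
\end{equation*}
has $\gg R(\log q)^{-2}$ elements.

Denote the bilinear form by $B$, and let $\Delta=(t,Q)^{1/2}(t^2-1,Q)^{1/8}$. We group the characters $\chi\in X'$ by their components modulo $s$. There are at most $R/a$ groups, each with at most $2a$ elements. Within a group $\mathcal B$ the components $\chi_d$ are distinct and $(\mu,W)$-spaced, and the factor $M(\chi_s,\chi'_s;t)$ does not depend on $\chi$. By \eqref{weil}, the contribution of $\mathcal B$ to $B$ is
\begin{align*}
&\lesssim(t,s)^{1/2}\sum_{\chi'\in X'}\bigg|\sum_{\chi\in\mathcal B}z_\chi M(\chi_d,\chi'_d;t)\bigg|\\
&\leq(t,s)^{1/2}R^{3/4}\bigg(2b\sum_{\beta\md{d}}\bigg|\sum_{\chi\in\mathcal B}z_\chi M(\chi_d,\beta;t)\bigg|^4\bigg)^{1/4}.
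\end{align*}
Here we used H\"older's inequality, and the fact that each $\beta$ occurs as $\chi'_d$ at most $2b$ times. Applying Lemma 8 and summing over the groups, we obtain $B\lesssim\Delta R^2\theta_1$, where
\begin{equation*}
\theta_1^4=\frac{db}R\Big(\frac{\mu^{3/2}}{a^2}+\frac1{\sqrt{aW}}\Big)\ll\frac{db}{R\sqrt{aW}}
\end{equation*}
by \eqref{ab}.

We may instead group by the components modulo $d$. This exchanges $d$ with $s$ and $a$ with $b$. It gives $B\lesssim\Delta R^2\theta_2$, where, again by \eqref{ab},
\begin{equation*}
\theta_2^4=\frac{sa}R\Big(\frac{\mu^{3/2}}{b^2}+\frac1{\sqrt{bW}}\Big)\ll\frac{sa\mu^{3/2}}{Rb^2}.
\end{equation*}
Both $a$ and $b$ cancel in the product $\theta_1^8\theta_2^4$, and so
\begin{equation*}
\min(\theta_1,\theta_2)^{12}\leq\theta_1^8\theta_2^4\ll\frac{d^2s\mu^{3/2}}{R^3W}=\frac{Q^2\mu^{3/2}}{sR^3W}\lesssim\theta^{12}.
\end{equation*}
This proves the proposition.
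\end{proof}

\begin{prop}
For $q^{153/1244}\leq V\leq q^{13/102}$ we have
\begin{equation*}
|\cE(V)|\lesssim R_0:=q^{436/283}V^{-2376/283}.
\end{equation*}
\end{prop}
\begin{proof}
Put
\begin{equation*}
G_0=q^{-153/283}V^{1244/283},\qquad\mu=q^{26/283}V^{-204/283}.
\end{equation*}
These are chosen so that
\begin{equation}\label{balance}
\frac q{G_0V^4}=\frac{q^2}{\mu^5V^{12}}=R_0,\qquad q^8G_0^{19/3}\mu^{1/2}V^{-158/3}=R_0^3.
\end{equation}
In our range of $V$ we have $1\leq G_0\leq q^{1/51}$, $1\leq\mu\leq q^{1/311}$ and $R_0\geq q^{8/17}$. In particular $q/V^6\leq R_0$. So it is enough to bound the set $\cE'$ of Proposition 1, which we may take to be non-empty.

Choose $G|q$ in $[G_0q^{-\eta},G_0]$, and apply Lemma 2 to $\cE'$ with $\lambda_0=1$. With $\lambda,r,X,U$ as in that lemma, write
\begin{equation*}
G_1=Gr,\qquad Q=q/G_1,\qquad R=|X|.
\end{equation*}
We must show that $r\lambda R\lesssim R_0$. If $r\lambda\geq\mu$, this follows from Lemma 4 and \eqref{balance}, exactly as in \eqref{basic}.

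Suppose then that $r\lambda<\mu$, and let $W=V^2/(6G_1)$, so that $W\geq1$. An $m$-coset modulo $Q$ lifts to an $mG_1$-coset modulo $q$. Hence $X$ is $(\mu,W)$-spaced. If $R<\mu^2W^{5/3}$, then
\begin{equation*}
r\lambda R\leq\mu^3V^{10/3}\leq q^{0.44}\leq R_0.
\end{equation*}
Otherwise let $X'$ and $\theta$ be given by Proposition 2. We apply Lemma 3 to $X'$, with $G_1$ in place of $G$ and $s=1$. The shifts that occur are $t=\overline{G_1}j$ with $0<|j|<G_1/2$. By H\"older's inequality,
\begin{equation*}
\sum_{0<|j|<G_1/2}(j,Q)^{1/2}(G_1-j,Q)^{1/8}(G_1+j,Q)^{1/8}\ll\sum_{1\leq n\leq2G_1}(n,Q)\lesssim G_1.
\end{equation*}
Therefore
\begin{equation*}
R^2U^2\lesssim RQ+R^2G_1\sqrt Q\,\theta.
\end{equation*}
If the first term on the right is the larger, then $r\lambda R\lesssim q/(GV^4)\lesssim R_0$. If the second is the larger, then $U^{24}\lesssim G_1^{12}Q^8\mu^{1/2}R^{-3}W^{-7/3}$, that is,
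\begin{equation*}
R^3\lesssim q^8(Gr)^{19/3}\mu^{1/2}V^{-158/3}(r\lambda)^{-24}.
\end{equation*}
By \eqref{balance} this gives $(r\lambda R)^3\lesssim R_0^3$, as required.
\end{proof}

We can now prove Theorem 3. By \eqref{irving} we may assume that $V\leq q^{0.165}$. Put $V'=Vq^{-\eta}$. If $V'<q^{153/1244}$, the theorem follows from \eqref{fourth}. If $q^{153/1244}\leq V'\leq q^{13/102}$, it follows from \eqref{reduce} and Proposition 3. If $V'>q^{13/102}$, then \eqref{reduce} and Proposition 1 give $\cN(V)\lesssim q^2V^{-12}$, which is at most $q^{436/283}V^{-2376/283}$ in this range.

\section{Proof of Theorem 4}

For larger $V$, the sum over $j$ in Lemma 3 is long enough to have cancellation for each individual pair of characters. Set
\begin{equation*}
J=q^{1/200},\qquad k=500,\qquad\kappa=\frac{2^{-k-2}}{200}.
\end{equation*}
We quote the iterated differencing inequality from \cite[Lemma 2.2]{I}.

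\begin{lemm}
Let $f=f_0f_1\cdots f_k$, where $f_i$ has period $q_i$ and $|f_i|\leq1$. If $\mathcal I$ is an interval of length at most $J$, then
\begin{multline*}
\bigg|\sum_{n\in\mathcal I}f(n)\bigg|^{2^k}\ll_k\sum_{i=1}^kJ^{2^k}\Big(\frac{q_i}J\Big)^{2^{i-1}}\\
+J^{2^k-k-1}q_1\cdots q_k\sum_{\substack{h_1,\ldots,h_k\\0<|h_i|\leq J/q_i}}\bigg|\sum_{n\in\mathcal I(\mathbf h)}f_0(n;q_1h_1,\ldots,q_kh_k)\bigg|,
\end{multline*}
for certain subintervals $\mathcal I(\mathbf h)$ of $\mathcal I$.
\end{lemm}

\begin{lemm}
Let $Q|q$ with $Q\geq q^{1/3}$, let $\alpha,\beta$ be primitive modulo $Q$, and let $(u,Q)=1$. If $Z\geq J$ and $0<y\leq Z$, then
\begin{equation*}
\sum_{1\leq j\leq y}M(\alpha,\beta;uj)\lesssim Zq^{-\kappa}.
\end{equation*}
\end{lemm}
\begin{proof}
We sort the terms by $g=(j,Q)$ and write $j=gn$. The sum becomes
\begin{equation}\label{sort}
\sum_{g|Q}M(\alpha_g,\beta_g;0)\sum_{1\leq n\leq y/g}F_g(n),
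\end{equation}
where $F_g(n)=M(\alpha_{Q/g},\beta_{Q/g};ugn)$ if $(n,Q/g)=1$, and $F_g(n)=0$ otherwise. We have $|M(\alpha_g,\beta_g;0)|\leq\sqrt g$ and $|F_g|\leq3^{\omega(Q/g)}$. So the terms with $g>q^{2\kappa}$ contribute $\lesssim Zq^{-\kappa}$.

Let $g\leq q^{2\kappa}$. Choose a divisor $q_0$ of $Q/g$ in $[Jq^{-\eta},J]$. From the cofactor we repeatedly remove divisors lying between $J^{1/2}q^{-\eta}\geq q^{1/500}$ and $J^{1/2}$. This gives
\begin{equation*}
Q/g=q_0q_1\cdots q_k,\qquad1\leq q_i\leq J^{1/2}\quad(1\leq i\leq k).
\end{equation*}
The function $f=3^{-\omega(Q/g)}F_g$ has a corresponding factorisation, to which Lemma 9 applies.

By Lemma 7 and the Chinese remainder theorem, with the trivial bound at primes dividing $h_1\cdots h_k$, we have for every integer $l$
\begin{equation*}
\sum_{n\md{q_0}}f_0(n;q_1h_1,\ldots,q_kh_k)e(ln/q_0)\lesssim q_0^{1/2}\prod_{i=1}^k(h_i,q_0)^{1/2}.
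\end{equation*}
On completion, the sum over $\mathcal I(\mathbf h)$ in Lemma 9 is therefore $\lesssim J^{1/2}\prod_i(h_i,q_0)^{1/2}$. Summing over the $h_i$, we find that both terms in that lemma are $\lesssim J^{2^k-1/2}$. Hence
\begin{equation*}
\sum_{n\in\mathcal I}F_g(n)\lesssim J^{1-2^{-k-1}}=Jq^{-2\kappa}
\end{equation*}
for every interval $\mathcal I$ of length at most $J$. The inner sum in \eqref{sort} splits into $O(Z/J)$ such intervals. Since $\sqrt g\leq q^\kappa$, the lemma follows.
\end{proof}

\begin{prop}
For $q^{101/800}\leq V\leq q^{0.165}$ we have $|\cE(V)|\lesssim q^{2-\kappa}V^{-12}$.
\end{prop}
\begin{proof}
We may assume that $\cE(V)$ is non-empty. Let $G_0=V^8q^{\kappa-1}$, and choose $G|q$ in $[G_0q^{-\eta},G_0]$. In our range of $V$ we have $J\leq G\leq V^2/6$. Apply Lemma 2 to $\cE(V)$ with $\lambda_0=1$, and write $G_1=Gr$, $Q=q/G_1$ and $R=|X|$ as before. Since $\Omega_{G_1}$ does not vanish on $X$, we have $G_1<N$, and so $Q\geq q^{1/3}$.

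We use Lemma 3 with $G_1$ in place of $G$ and $s=1$. For each pair $\chi,\chi'$ we estimate the sum over $j$ by partial summation and Lemma 10, taking $u=\pm\overline{G_1}$ and $Z=G_1$. This gives
\begin{equation*}
R^2U^2\lesssim RQ+R^2G_1\sqrt Q\,q^{-\kappa}.
\end{equation*}
Now
\begin{equation*}
G_1\sqrt Q\,q^{-\kappa}=(Grq)^{1/2}q^{-\kappa}\leq r^{1/2}V^4q^{-\kappa/2}\lesssim U^2q^{-\kappa/2}.
\end{equation*}
When $\eta$ is small enough, the second term can therefore be absorbed into the left-hand side. Thus $R\lesssim Q/U^2$, and
\begin{equation*}
|\cE(V)|\lesssim r\lambda R\lesssim\frac q{GV^4}\lesssim\frac{q^{2-\kappa}}{V^{12}}.
\end{equation*}
This proves the proposition.
\end{proof}

Since $0.127-\eta>101/800$, Theorem 4 follows from \eqref{irving}, \eqref{reduce} and Proposition 4.

\end{document}
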